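\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\sD}{\mathsf D}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ind}{\mathrm{ind}}

\title{A Multiple Cover Formula for Pointlike Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Tian and Xu's count of pointlike instantons obeys a multiple cover formula with integer coefficients for every Calabi--Yau gauged linear sigma model in geometric phase. The target need not be algebraic and the superpotential need not have any special form.
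\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the arithmetic of the class $\mf c$ which Tian and Xu \cite{TX} attach to a gauged linear sigma model (GLSM) by counting pointlike instantons. Their count uses multivalued perturbations and produces rational numbers. We show that in the Calabi--Yau case all denominators have one source: $k$ copies of the same instanton, infinitely far from each other, count with weight $1/k$.

\subsection{Integrality of the instanton class}

Let $(V,G,W,\mu)$ be a GLSM space in geometric phase, under the standing hypotheses of \cite{TX} (see Section \ref{s2}). Let $K\subset G$ be the maximal compact subgroup. The {\bf classical vacuum}
\[
X=({\rm Crit}\,W\cap\mu^{-1}(0))/K
\]
is a compact K\"ahler manifold. For $d\in H_2^K(V;\Z)$ put $c_1(d)=\langle c_1^K(TV),d\rangle$. The main theorem of \cite{TX} provides a class
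\[
\mf c=\sum_d \mf c_d\,q^d,\qquad \mf c_d\in H^{2-2c_1(d)}(X;\mathbb Q),
\]
which does not depend on auxiliary choices. It is conjectured to be the correction relating the GLSM invariants to the Gromov--Witten invariants of $X$. Denote by $\mf c^0$ and $\mf c^2$ its components in $H^0$ and $H^2$.

\begin{thm}\label{main}
Suppose that one of the following conditions holds.
\begin{itemize}
\item[(P1)] Every holomorphic sphere in $X$ has Chern number at most zero. For example, $X$ is Calabi--Yau.
\item[(P2)] The degree $d$ of every stable pointlike instanton has $c_1(d)\ge0$.
\end{itemize}
Then $\mf c^0$ has integer coefficients, and there are unique classes $\mf n_d\in H^2(X;\Z)/{\rm torsion}$ such that
\begin{equation}\label{mcf}
\mf c^2=\sum_{c_1(d)=0}\mf n_d\sum_{k\ge1}\frac{q^{kd}}{k}.
\end{equation}
If $S\subset X$ is a closed oriented surface, then $\langle\mf n_d,[S]\rangle$ is the signed number of smooth solutions of degree $d$ through $S$ of a single-valued perturbation of the gauged Witten equation.
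\end{thm}

Under (P2) one has $\mf c=\mf c^0+\mf c^2$, so the theorem describes the whole class. When $c_1^K(TV)=0$, both conditions hold and $\mf c=\mf c^2$.

\begin{cor}\label{cor}
Assume {\rm (P1)} or {\rm (P2)}.
\begin{enumerate}
\item For every $B\in H_2(X;\Z)$, the following series has integer coefficients:
\[
\exp\langle\mf c^2,B\rangle=\prod_d(1-q^d)^{-\langle\mf n_d,B\rangle}.
\]
\item If $c_1(d)=0$, then $\langle\theta,d\rangle\,\mf c_d$ is integral for every $\theta\in H^2_K(V;\Z)$.
\item If $c_1(d)=0$ and $\mf c_d\neq0$, then every large prime $p$ divides the denominator of $\mf c_{pd}$. Thus $\mf c^2$ is either zero or an infinite series.
\end{enumerate}
\end{cor}

For Calabi--Yau models, the substitution $q^B\mapsto q^B\exp\langle\mf c,B\rangle$ is expected to be the mirror map. Part (a) is therefore the counterpart for $\mf c$ of the integrality conjecture for mirror maps. That conjecture has been proved for various hypergeometric series by $p$-adic methods \cite{LY,KR,Del}, and for Greene--Plesser mirrors by homological mirror symmetry \cite{GHHPS}. A general toric formulation is given in \cite{BS}. The closest precedent for \eqref{mcf} is due to Jockers and Mayr \cite[Section 8.3]{JM}, who explain the integrality of mirror maps through the BPS degeneracies of a three-dimensional gauge theory. These works start from an explicit series. No such series is known for a general GLSM space, and we argue directly with the differential equation.

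When $W=0$, pointlike instantons are the affine vortices which define the quantum Kirwan map \cite{Zil,Woo}. An algebraic K-theoretic version is studied in \cite{GW,Gon}. Xu \cite{Xu24} constructed an integral symplectic version for monotone targets, where $\mf c^2$ vanishes.

We take the construction of \cite{TX} as given, and list the facts we need from it in Subsection \ref{s22}. We do not prove that $\mf c$ gives the mirror map. Nor do we treat its components of degree at least four, which can be nonzero only if (P2) fails.

\subsection{Gluing only at ghost spheres}

The construction of \cite{TX} avoids gluing. To compute a denominator we have to glue, but we can restrict ourselves to one simple situation.

First we perturb the equation so that widely separated instantons are perturbed independently, and so that no solution through $S$ contains a nonconstant sphere. Generically, different instantons then meet $S$ at different points. The only singular solutions left consist of $k$ copies of one instanton attached to a tree of constant spheres.

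Next we glue these configurations, using translation invariant norms with exponent less than two. The estimates then depend only on the smallest distance between the positions $a_1,\dots,a_k$ of the copies. We may choose the perturbation so that the problem reduces to the system
\[
\sum_{j\ne i}\frac1{a_i-a_j}=c_i,\qquad i=1,\dots,k.
\]
For generic $c$ with sum zero it has $(k-1)!$ solutions up to translation. Forgetting the order of the copies gives the weight $1/k$.

Perturbations compatible with a decomposition into pieces are familiar from \cite{FOOO}. The strategy of isolating a simple solution together with its multiples is that of Ionel--Parker \cite{IP}. Multivortex solutions go back to Taubes \cite{JT}, and a gluing theorem for affine vortices with $W=0$, in weighted norms, is proved in \cite{Xuglue}.

\subsection{Organization}

Section \ref{s2} recalls the definition of $\mf c$. In Section \ref{s3} we introduce coherent perturbations and remove the nonconstant spheres. In Section \ref{s4} we compute the multiple cover contributions and prove Theorem \ref{main}. The gluing analysis is in Appendix \ref{app}.

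\section{Pointlike Instantons and Their Virtual Count}\label{s2}

\subsection{Moduli spaces}

Our setting is that of \cite[Section 2]{TX}. Thus $V$ is a K\"ahler manifold with an R-symmetry and an action of $G=K^{\C}$ with moment map $\mu$. The function $W$ is holomorphic, homogeneous and $G$-invariant, and it is Morse--Bott on $V^{\rm ss}=G\mu^{-1}(0)$. We assume Hypotheses 2.3--2.5 of that paper: convexity, freeness of the action on $\mu^{-1}(0)$, and asphericity.

Write $w=w_1+iw_2$ for the coordinate on $\C$. A {\bf pointlike instanton} is a bounded finite energy solution $(u,\phi,\psi):\C\to V\times\mf k\times\mf k$ of
\begin{equation}\label{gw}
\begin{aligned}
\partial_1u+\mc X_\phi(u)+J(\partial_2u+\mc X_\psi(u))+\nabla W(u)&=0,\\
\partial_1\psi-\partial_2\phi+[\phi,\psi]+\mu(u)&=0,
\end{aligned}
\end{equation}
taken up to gauge transformations and translations. It has a limit in $X$ at infinity.

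A {\bf stable pointlike instanton} is modelled on a rooted tree. Every component is a copy of $\C$, and every component except the root is attached at infinity to its parent. Some leaves are pointlike instantons, and all other components are holomorphic spheres in $X$. The value at infinity of the root is denoted by $\ev$. Dropping the equations gives the notion of a {\bf stable gauged map}. We call it {\bf smooth} if it consists of one instanton component. A sphere component of zero area is a {\bf ghost}.

For a sphere in $X$, the number $c_1$ is the usual Chern number. Indeed, the adjoint bundle and the normal bundle of ${\rm Crit}\,W$ are both self-dual.

Let $S\subset X$ be a point or a closed oriented embedded surface. Let $\M(d)$ be the moduli space of stable pointlike instantons of degree $d$ with $\ev\in S$. Its expected dimension is
\[
\ind(d)=2c_1(d)-2+\dim S.
\]

\subsection{The virtual count}\label{s22}

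A thickening datum \cite[Definitions 5.4, 5.5]{TX} rigidifies the domain by marked points subject to normalization conditions. It provides a finite-dimensional obstruction space of $K$-invariant inhomogeneous terms, compactly supported away from the nodes and infinity. A thickened solution solves the first equation of \eqref{gw}, and the Cauchy--Riemann equation on the spheres, up to such a term. We use the following facts.

\begin{itemize}
\item[(F1)] Only finitely many degrees occur below any energy, and each $\M(d)$ is compact \cite[Theorem 3.8]{TX}.

\item[(F2)] Suppose that at $p\in\M(d)$ the obstruction space makes the linearized operator surjective on each component, the value at infinity of that component being held fixed. Then the same is true at nearby thickened solutions. Near $p$ the thickened moduli space is locally compact and Hausdorff, and its strata are manifolds of the expected dimensions. See \cite[Lemmas 5.11--5.13]{TX}. The openness of surjectivity is the argument proving Lemma 5.12 there, applied to variations vanishing at infinity.

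\item[(F3)] Let $\ind(d)=0$. Take a good coordinate system built from any finite covering collection of thickening data, and a small multivalued perturbation which is transverse on each stratum. Its zeros are smooth and their weighted number is $\langle\mf c_d,[S]\rangle$ \cite[Theorem 1.2, Subsection 5.8]{TX}.
\end{itemize}

Thickened moduli spaces carry the Gromov topology. A convergent sequence converges smoothly modulo gauge on compact subsets of the instanton components, the induced maps to $V/K$ converge uniformly, and no energy is lost. If all spheres in the limit are ghosts, these properties and the convergence of the domains characterize convergence.

Since the Hessian of $W$ enters the linearization antilinearly, we spell out the complex orientation. As in \cite[Proposition A.4]{TX}, split off from $u^*TV$ a trivial bundle which at infinity consists of the directions normal to ${\rm Crit}\,W$ and those tangent to the $G$-orbit. Keeping its limit at infinity fixed, deform the augmented linearization to a {\bf split operator}. This is the sum of the constant invertible operator on the trivial summand and the gauge fields, and of a complex linear operator on the complement. A split operator is canonically oriented. For $\dim X>0$ the splitting exists and is unique up to homotopy, because the relevant complex Stiefel manifold is $2$-connected. For $\dim X=0$, Theorem \ref{main} does not depend on the orientation.

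\section{Coherent Perturbations}\label{s3}

Fix $S$ and an energy bound. Let $\mc D$ be the finite set of degrees of stable pointlike instantons within this bound. In case (P2) we keep only those with $\ind(d)\le0$. Put $\M=\bigsqcup_{d\in\mc D}\M(d)$. In either case, every sphere component of a point of $\M$, or of a nearby stable gauged map, satisfies
\begin{equation}\label{chern}
2c_1\le2-\dim S.
\end{equation}

\subsection{Patterns}

We need obstruction spaces which are defined in all degrees at once.

\begin{defn}
Consider a nonconstant component of a point of $\M$. A {\bf pattern} $\alpha$ modelled on it consists of the following.
\begin{enumerate}
\item The map $u_\alpha$ on this component, and a small closed disk $B_\alpha$ without nodes, on which $u_\alpha$ is semistable and is nonconstant as a map to $V/K$.
\item One marked point in $B_\alpha$ for an instanton, or two for a sphere, with normalization conditions as in \cite{TX}.
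\item A finite-dimensional space $E_\alpha$ of $K$-invariant inhomogeneous terms, supported over the interior of $B_\alpha$, which makes the linearization at $u_\alpha$ with fixed value at infinity surjective.
\end{enumerate}
\end{defn}

Patterns exist by unique continuation, as in \cite[Proposition 5.10, Lemma A.8]{TX}. Fix also a bump function $\chi_\alpha$, equal to one near $B_\alpha$ and vanishing near the nodes, and a large constant $\Lambda_\alpha$.

Let $x$ be a stable gauged map of any degree. Let $\varphi$ be an affine map from the domain of $u_\alpha$ onto a component of $x$. For an instanton pattern we require $\varphi$ to be a translation onto an instanton component. Put
\[
\delta=\Lambda_\alpha\Big(\lambda+\sup\ \chi_\alpha\cdot{\rm dist}_{V/K}(x\circ\varphi,u_\alpha)\Big).
\]
At a node of $x$ the supremum includes the whole subtree attached there. We set $\lambda=1/|\varphi'|$ when a sphere pattern is mapped to an instanton component, and $\lambda=0$ otherwise.

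\begin{defn}
The pair $o=(\alpha,\varphi)$ is an {\bf occurrence} in $x$ if $x\circ\varphi$ satisfies the normalization conditions and $\delta(o)\le2$. It determines a space $E_o\cong E_\alpha$ of inhomogeneous terms on $x$.
\end{defn}

\begin{lemma}\label{occ}
If $\Lambda_\alpha$ is large, then each $p\in\M$ contains finitely many occurrences of $\alpha$, and none lies on a ghost. Each of them continues uniquely to the stable gauged maps near $p$, with $\delta$ varying continuously. All occurrences in such maps are among these continuations.
\end{lemma}

\begin{proof}
Let $x_n\to p$ and let $\varphi_n$ be occurrences in $x_n$. Since $u_\alpha$ is nonconstant on $B_\alpha$, the maps $x_n\circ\varphi_n$ cannot converge in $V/K$ to a constant away from a finite set. Hence a subsequence of $\varphi_n$ converges to an affine map onto a nonconstant component of $p$. The function $\delta$ passes to the limit, by uniform convergence in $V/K$.

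Apply this to points of $\M$ with $\delta/\Lambda_\alpha\to0$. The limit has no node near $B_\alpha$ and agrees there with $u_\alpha$ as a map to $V/K$. It then agrees with $u_\alpha$ up to gauge, because on $V^{\rm ss}$ the first equation of \eqref{gw} determines $(\phi,\psi)$ from $u$. So for large $\Lambda_\alpha$ the normalization conditions are transverse at every occurrence. They determine $\varphi$ locally, as in the proof of \cite[Lemma 5.11]{TX}. This gives unique continuation. The remaining assertions follow from the first paragraph.
\end{proof}

By (F1) and (F2) we can fix finitely many patterns with the following property.
\begin{itemize}
\item[(T)] On every component of every $p\in\M$, the spaces $E_o$ with $\delta(o)<1/2$ make the linearization with fixed value at infinity surjective.
\end{itemize}
On a ghost this linearization is already invertible.

Let $\T_d$ be a small compact neighborhood of $\M(d)$ in the space of pairs $y=(x,e)$, taken up to isomorphism, of the following kind. The stable gauged map $x$ has degree $d$ and $\ev(x)\in S$. The vector $e=(e_o)$ lies in $\bigoplus_oE_o$, where $o$ runs over the occurrences in $x$. Finally, $x$ solves the equations with the inhomogeneous term $\iota(e)=\sum_oe_o$ added.

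By Lemma \ref{occ}, this space is locally a closed subset of a thickened moduli space modulo a finite group. So compact neighborhoods exist by (F2), and we may assume that (T) holds throughout $\T=\bigsqcup\T_d$. Ghosts carry no occurrences and are therefore constant.

\subsection{Perturbations and their counts}

\begin{defn}
A {\bf perturbation} is a continuous function $(y,o)\mapsto\tau_o(y)\in E_o$ on the space of isomorphism classes of points of $\T$ with a chosen occurrence, with compact support in $\{\delta(o)<1\}$. A {\bf solution} of $\tau$ is a point $y=(x,e)$ with $e=\tau(y)$.
\end{defn}

The domain of $\tau$ is compact and Hausdorff. By the Tietze theorem, perturbations extend from closed subsets with control of the supremum norm. We also allow multivalued perturbations, given locally by finitely many branches of equal weight.

Let $y$ be a smooth point. Let $I$ be a set of occurrences with $\delta<1$, such that $e_o=0$ for $o\notin I$ and $E=\bigoplus_{o\in I}E_o$ makes the linearization with fixed value at infinity surjective. The nearby points of $\T_d$ with $e_o=0$ for $o\notin I$ form a manifold $U$ of dimension $\ind(d)+\dim E$. We call it a {\bf chart}.

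The chart is {\bf adapted} to $\tau$ if $\tau_o$ vanishes near $y$ in $\T$ for all $o\notin I$. The solutions near $y$ are then the zeros of $e-\tau:U\to E$. Every smooth solution has an adapted chart: take all occurrences with $\delta<1$. An isolated smooth solution of index zero thus has an integer {\bf local degree}. This does not depend on $I$, since the additional coordinates $e_o$ cut a smaller chart transversely out of a larger one.

\begin{lemma}\label{count}
Let $\ind(d)=0$. Suppose that a sufficiently small multivalued perturbation has finitely many solutions of degree $d$, all of them smooth. Then the weighted sum of their local degrees is $\langle\mf c_d,[S]\rangle$.
\end{lemma}

\begin{proof}
Let $p\in\M(d)$. Each ${\rm Aut}(p)$-orbit of occurrences in $p$ can be completed to a thickening datum by adding auxiliary marked points and an auxiliary obstruction space. Cover $\M(d)$ by finitely many neighborhoods of such points $p$, and choose a subordinate partition of unity $\{\varrho_p\}$. Build a good coordinate system from the corresponding data, with the support of $\varrho_p$ inside the smallest shrinkings used in \cite[Subsection 5.6]{TX}.

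Its charts have auxiliary variables, and one variable $e_{p,o}$ for each datum containing the occurrence $o$. Put $e_o=\sum_pe_{p,o}$ and extend $\tau$ continuously to these charts. Impose the perturbed equations
\[
e_{p,o}=\varrho_p\,\tau_o,\qquad\text{auxiliary variables}=0.
\]
They are compatible with the coordinate changes. They are equivalent to $e=\tau$, together with $e_{p,o}=\varrho_pe_o$ and the vanishing of the auxiliary variables. By (T), the last two groups of equations cut out our charts transversely. So the solutions and the local degrees are unchanged. Now perturb slightly to achieve transversality and apply (F3).
\end{proof}

\subsection{Removing the spheres}

Let $\T^{\rm sph}\subset\T$ be the set of points having a sphere component which is not a ghost. Let $\T^{\rm gh}$ be the set of points whose root is a ghost. Both sets are closed.

Given $y\in\T^{\rm gh}$, remove the maximal tree of ghosts containing the root. What remains is a collection of {\bf pieces} $y_1,\dots,y_m$, with $m\ge2$. They have smaller energy than $y$ and the same value at infinity. The occurrences in $y$ are exactly the occurrences in its pieces. We choose the neighborhoods $\T_d$ in order of increasing energy, so small that all pieces belong to $\T$.

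\begin{defn}
A perturbation is {\bf coherent} if $\tau_o(y)=\tau_o(y_i)$ whenever $y\in\T^{\rm gh}$ and $o$ lies in the piece $y_i$.
\end{defn}

Suppose that $\tau$ is given and coherent in all energies below that of $d$. Then this rule defines $\tau$ on $\T_d^{\rm gh}$. The result is continuous. Indeed, along a convergent sequence each piece tends either to a piece of the limit or to a subtree with ghost root, and in the second case coherence is already known.

\begin{prop}\label{spheres}
There are arbitrarily small coherent perturbations with no solution in $\T^{\rm sph}$.
\end{prop}

\begin{proof}
We shall imitate a generic change of the almost complex structure of $X$.

\medskip
\noindent\underline{\it Step One.} Choosing the almost complex structure.

Let $J'$ be a generic tame almost complex structure close to $J$. Simple $J'$-spheres with one marked point mapped to $S$ form a manifold of dimension $2c_1-4+\dim S$ \cite[Chapter 3]{MS}. This is negative under \eqref{chern}. The inequality \eqref{chern} passes from a sphere to its underlying simple sphere. Hence no nonconstant $J'$-sphere satisfying \eqref{chern} meets $S$.

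\medskip
\noindent\underline{\it Step Two.} Uniform estimates.

For $y=(x,e)$, let $C_y$ be the union of the sphere components and let $u_y:C_y\to X$ be the map. Then $\bar\partial_Ju_y+\iota(e)=0$. Locally in $y$, marked points realize $C_y$ as a union of components of a fibre of the universal curve over some $\M_{0,n}$. Restrict a Hermitian metric from the universal curve and patch these local choices by a partition of unity. The derivatives $du_y$ are uniformly bounded, since $u_y$ is holomorphic on the necks.

Let $\mc P_y$ be the space of $W^{1,3}$ sections of $u_y^*TX$ vanishing at the point at infinity of the root. Let $\mc Q_y$ be the space of $L^3$ forms of type $(0,1)$ with values in $u_y^*TX$. For small $\xi\in\mc P_y$, let $F^{J'}_y(\xi)\in\mc Q_y$ be the $(0,1)$-part of the parallel transport of $\bar\partial_{J'}\exp_{u_y}\xi$. It vanishes exactly when $\exp_{u_y}\xi$ is $J'$-holomorphic. Let $D_y$ be the derivative of $F_y^J$ at zero.

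By (T), the operator
\begin{equation}\label{lin}
(\xi,\tau)\mapsto D_y\xi-\iota(\tau),\qquad \tau\in\bigoplus_{\delta(o)<1/2}E_o,
\end{equation}
is onto: solve on one component after another, starting from the root. The same is true on every connected subcurve of $C_y$ containing the root. We may therefore apply the gluing estimates for holomorphic spheres \cite[Sections 3.5, 10.3, 10.5]{MS}. By compactness of $\T$ they give the following.
\begin{itemize}
\item[(i)] The operators \eqref{lin} have right inverses with norms less than a constant $C$ independent of $y$.
\item[(ii)] As $J'\to J$ and $r\to0$, the norm of $F^{J'}_y(0)-F^J_y(0)$ and the Lipschitz constant of $F_y^{J'}-D_y$ on the ball of radius $r$ tend to z uniformly in $y$.
\end{itemize}

Consider families of elements of $\mc P_y$ or $\mc Q_y$ which are invariant under isomorphisms. Call such a family continuous if, whenever $y_n\to y$, it converges in norm away from the nodes of $C_y$, and its norms on small neighborhoods of these nodes are uniformly small. Here $C_{y_n}$ may converge to a proper subcurve of $C_y$, and convergence refers to that subcurve.

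The norm of a continuous family is upper semicontinuous in $y$. Continuous families form Banach spaces under the supremum norm, and $F^{J'}$, $D$ and $\iota$ preserve continuity. Every invariant element of a fibre can be approximated by values of local continuous families. To see this, restrict smooth sections over the product of the universal curve with $X$ to the graph of $u_y$, and average over the automorphism group.

\medskip
\noindent\underline{\it Step Three.} Solving in families.

We construct a continuous family $\xi$ and a coherent perturbation $\tau$, vanishing for $\delta\ge3/4$, such that
\begin{equation}\label{imitate}
F^{J'}_y(\xi_y)=\bar\partial_Ju_y+\iota(\tau(y))\quad\text{on }C_y,\qquad\text{for all }y\in\T.
\end{equation}
Both will tend to zero as $J'\to J$. The construction is by induction on energy.

On $\T_d^{\rm gh}$, define $(\xi,\tau)$ by its values on the pieces, with $\xi=0$ on the tree of ghosts. Then \eqref{imitate} holds there. Extend this pair to $\T_d$ with at most four times its norm. For this, patch local approximations by a partition of unity so as to halve the error, and repeat. The error in \eqref{imitate} is now small, and it vanishes on $\T_d^{\rm gh}$.

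We claim that \eqref{lin} is onto on the spaces of continuous families vanishing on $\T_d^{\rm gh}$, with preimages of norm at most $4C$ times that of the given family. Let $\eta$ be such a family, of norm one. At a point $y\notin\T_d^{\rm gh}$, use (i) and averaging to choose an invariant preimage of $\eta_y$. Approximate it by a local continuous family. On a neighborhood of $y$ disjoint from $\T_d^{\rm gh}$, this family has norm less than $2C$ and its image is within $1/2$ of $\eta$. Near a point of $\T_d^{\rm gh}$ the zero family has the same properties. Patching and summing a geometric series proves the claim.

By the claim and (ii), Newton--Picard iteration corrects $(\xi,\tau)$ to an exact solution of \eqref{imitate}, without changing it on $\T_d^{\rm gh}$. This completes the induction.

If $y\in\T^{\rm sph}$ were a solution of $\tau$, the right side of \eqref{imitate} would vanish. Then $\exp_{u_y}\xi_y$ would be a connected nonconstant $J'$-holomorphic curve through $S$ whose components satisfy \eqref{chern}. This contradicts Step One.
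\end{proof}

\section{Multiple Covers}\label{s4}

\subsection{Charts near a multiple cover}\label{s41}

In this subsection $\dim S=2$. Let $y_0=(x_0,e_0)$ be a smooth point of degree $d$ with $c_1(d)=0$. Let $U$ be a chart at $y_0$, with set of occurrences $I$ and obstruction space $E$ of dimension $r$. Distinguish a marked point of one occurrence in $I$. We call its location in $\C$ the {\bf position}, and we translate every solution in $U$ to position zero.

The map $\ev:U\to S$ is a submersion. The tangent space to its fibre has dimension $r-2$. Since it is finite-dimensional, a vector in it is determined by the variation of $e$ and by its restriction, modulo gauge, to a sufficiently large disk. Hence there are {\bf standard coordinates}
\[
(s,b):U\to\C\times\R^{r-2}
\]
centered at $y_0$, of the following form. The function $s$ is an oriented coordinate of $\ev\in S$. The function $b$ is a smooth gauge invariant function of $e$ and of the restriction of the gauged map to a fixed disk. A linear identification $E\cong\C\times\R^{r-2}$ is called {\bf positive} if it makes $(s,b):U\to E$ a map of local degree $+1$.

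Let $\mc A_k$ be the space of stable scaled curves with $k$ ordered marked points $a_1,\dots,a_k$, all on instanton components \cite[Subsection 5.1]{TX}. Its open stratum consists of configurations of distinct points in $\C$ modulo translation. The function $1/(a_i-a_j)$ is continuous on $\mc A_k$ if we define it to be zero for points on different components. Let $\Delta_k$ be the common zero set of these functions. For $k\ge2$ it is a copy of $\M_{0,k+1}$. The sets $\{|a_i-a_j|>R\text{ for all }i\neq j\}$ form a basis of its neighborhoods.

Attach $k$ ordered copies of $y_0$ to all possible trees of ghosts. This gives another copy of $\Delta_k$. Let $U^{(k)}$ be a neighborhood of it in the space of thickened solutions with ordered copies, for the obstruction space $E^k$ given by the $k$ copies of $I$. Thus $U^{(1)}=U$.

A point of $U^{(k)}$ has $k$ positions, which define $a\in\mc A_k$. It has a value $s$ at infinity. Evaluating $b$ on the disk around the $i$-th position gives $b_i\in\R^{r-2}$.

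\begin{prop}\label{glue}
The map $(a,s,b_1,\dots,b_k)$ is an $\mf S_k$-equivariant homeomorphism from a neighborhood of $\Delta_k$ in $U^{(k)}$ onto a neighborhood of $\Delta_k\times\{0\}$ in
\[
\mc A_k\times\C\times(\R^{r-2})^k.
\]
Fix a positive identification of $E$. On the open stratum, the orientation relative to $E^k$ is given by the complex structures of $(\C^k/\C)\times\C$ and $\C^k$, and by the identity map of $(\R^{r-2})^k$.
\end{prop}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\subsection{A model equation}

Define continuous functions on $\mc A_k$ by
\[
g_i(a)=\sum_{j\ne i}\frac1{a_i-a_j}.
\]
The next lemma combines the classical concavity argument for critical points of products of linear forms \cite{Var} with Spitzer's cycle lemma \cite{Spi}.

\begin{lemma}\label{model}
Let $c\in\R^k$ have sum zero. Consider the equations
\[
\sigma+g_i(a)=c_i\quad(1\le i\le k),\qquad(a,\sigma)\in\mc A_k\times\C.
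\]
\begin{enumerate}
\item If $c=0$, the set of solutions is $\Delta_k\times\{0\}$.
\item Suppose that no proper nonempty subset of the $c_i$ has sum zero. Then there are exactly $(k-1)!$ solutions. They lie in the open stratum and are nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of indices of the marked points on one component. Then
\[
\sum_{i\in P}g_i=0,\qquad\sum_{i\in P}a_ig_i=\binom{|P|}2.
\]
Summing all the equations gives $\sigma=0$. In case (a), the second identity forces $|P|=1$. In case (b), the first identity forces $|P|=k$, so $a$ lies in the open stratum.

We continue with (b). Choose $a_i$ with the largest imaginary part. Then ${\rm Im}\,g_i<0$ unless all imaginary parts are equal. So after a translation every solution is real.

On the chamber $a_1>\dots>a_k$, the solutions are the critical points of
\[
f=\sum_{i<j}\log(a_i-a_j)-\sum_{j=1}^{k-1}C_j(a_j-a_{j+1}),\qquad C_j=c_1+\dots+c_j.
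\]
The Hessian of $f$ is negative definite modulo translation. If some $C_j$ is negative, then $f$ is strictly increasing in the $j$-th gap and has no critical point. If all $C_j$ are positive, then $f$ tends to $-\infty$ at the walls and at infinity. It then has exactly one critical point, which is nondegenerate.

It remains to count the orderings of the $c_i$ whose proper partial sums are all positive. For any ordering the numbers $0,C_1,\dots,C_{k-1}$ are distinct. Exactly one cyclic rotation has positive partial sums, namely the one starting just after the smallest of these numbers. So there are $k!/k$ such orderings.
\end{proof}

\subsection{A normal form for the perturbation}

For $\epsilon=\pm1$, put $s_\epsilon=s$ if $\epsilon=1$ and $s_\epsilon=\bar s$ if $\epsilon=-1$.

\begin{prop}\label{normal}
There are arbitrarily small coherent perturbations $\tau$ with the following properties.
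\begin{enumerate}
\item There is no solution in $\T^{\rm sph}$ and no solution of negative index.
\item There are finitely many smooth solutions of index zero. If $S$ is a point, there are no other solutions of index zero.
\item If $S$ is a surface, the smooth solutions of index zero have pairwise distinct values at infinity. Every other solution of index zero consists of $k\ge2$ copies of one of them, attached to a tree of ghosts.
\item If $S$ is a surface, each smooth solution of index zero has an adapted chart, standard coordinates, a positive identification and a sign $\epsilon$ with the following property. Let $d$ be its degree and let $kd\in\mc D$, $k\ge1$. Near $\Delta_k$, the perturbation vanishes on the occurrences outside the $k$ copies of $I$, and on $U^{(k)}$ one has
\begin{equation}\label{nf}
e_i-\tau_i=(s_\epsilon+g_i(a),\,b_i)\in E,\qquad i=1,\dots,k.
\end{equation}
\end{enumerate}
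\end{prop}

\begin{proof}
Take $\tau^0$ from Proposition \ref{spheres}. Since $\T^{\rm sph}$ is compact, there is $\eta>0$ such that no perturbation at distance less than $\eta$ from $\tau^0$ has a solution in $\T^{\rm sph}$. We construct $\tau$ within this distance, by induction on energy.

In degree $d$, coherence prescribes $\tau$ on $\T_d^{\rm gh}$, at distance less than $\eta$ from $\tau^0$. If $\ind(d)>0$, take any extension with the same bound. From now on assume $\ind(d)\le0$.

\medskip
\noindent\underline{\it Step One.} The singular solutions.

Let $y\in\T_d^{\rm gh}$ be a solution, with pieces of degrees $d_1,\dots,d_m$. The pieces are solutions. They are smooth, since their roots are not ghosts and they do not lie in $\T^{\rm sph}$. By induction their indices are nonnegative. Moreover
\[
\ind(d)=\sum_i\ind(d_i)+(m-1)(2-\dim S).
\]
Thus $\dim S=2$ and all these indices vanish. The pieces have the same value at infinity, so by (c) they are equal.

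The solutions in $\T_d^{\rm gh}$ therefore form finitely many disjoint compact sets $\Delta_k/\mf S_k$. There is one for each $k\ge2$ and each smooth solution of a degree $d'$ with $kd'=d$.

\medskip
\noindent\underline{\it Step Two.} The perturbation near them.

Near each of these sets, define $\tau$ as in (d), using Proposition \ref{glue}. The formula is $\mf S_k$-equivariant. At a point of $\T_d^{\rm gh}$ close to $\Delta_k$, every piece is close to some $\Delta_j$ with $j<k$. Furthermore $g_i$ involves only the positions in the piece containing $a_i$. So by induction \eqref{nf} agrees with the values prescribed by coherence.

On a small compact neighborhood of $\Delta_k$ the distance from $\tau^0$ is still less than $\eta$. Extend $\tau$ to $\T_d$ with this bound. By Lemma \ref{model}(a) there are no smooth solutions near $\Delta_k$. Hence the set of smooth solutions is compact.

\medskip
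\noindent\underline{\it Step Three.} The smooth solutions.

All further changes will be small and supported near this compact set.

For a smooth point $y$, let $I(y)$ be the set of occurrences with $\delta<1$. Among the smooth points, the sets $\{|I(y)|\le j\}$ are closed. We proceed by induction on $j$. Suppose that the solutions with $|I(y)|<j$ are isolated, and absent if $\ind(d)<0$. Then the solutions with $|I(y)|=j$ form a compact set, along which $I(y)$ is locally constant.

The adapted charts along this set fit together to one manifold containing all nearby solutions. Apply topological transversality \cite[Proposition 4.7]{TX} on this manifold. Extend the change to $\T_d$, with small support and without altering the other components of $\tau$. This completes the step for $j$. In the end there are no solutions if $\ind(d)<0$, and finitely many smooth ones if $\ind(d)=0$.

Suppose finally that $\ind(d)=0$ and $\dim S=2$. Take standard coordinates on a small ball around each smooth solution. Change $e-\tau$ inside the ball so that it is smooth and nondegenerate near each of its zeros, and then so that it is affine near each zero. Move the zeros slightly so that their values of $s$ differ from each other and from all values used before.

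Center the coordinates at one of these zeros. The linear part of $e-\tau$ identifies $E$ with $\C\times\R^{r-2}$. If this identification is positive, put $\epsilon=1$. Otherwise compose it with complex conjugation and put $\epsilon=-1$. This gives \eqref{nf} for $k=1$.
\end{proof}

\subsection{The multiple cover formula}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ind(d)=0$. Choose the energy bound so large that it includes $d$, and take $\tau$ from Proposition \ref{normal}.

If $S$ is a point, all solutions of degree $d$ are smooth. By Lemma \ref{count}, $\langle\mf c_d,[S]\rangle$ is a sum of local degrees, hence an integer.

Now let $S$ be a surface. For each $d'$ with $c_1(d')=0$, let $N_{d'}\in\Z$ be the sum of the signs $\epsilon$ of the smooth solutions of degree $d'$. These signs are their local degrees.

Consider one of the sets $\Delta_k/\mf S_k$ in degree $d$, with $k\ge2$. Choose $c$ as in Lemma \ref{model}(b). Choose a cutoff function $\chi$ on $\T_d$ which equals one near this set and is supported where Proposition \ref{normal}(d) applies. Replace $\tau$ by the multivalued perturbation with the $k!$ branches
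\[
\tau_i+\chi\cdot(\lambda c_{\pi(i)},0),\qquad\pi\in\mf S_k.
\]
For small $\lambda>0$, all solutions in the support of $\chi$ lie where $\chi=1$. On $U^{(k)}$, those of the branch $\pi=1$ are given by
\[
b_i=0,\qquad s_\epsilon+g_i(a)=\lambda c_i.
\]
By Lemma \ref{model}(b) this system has $(k-1)!$ solutions. Since $g$ is homogeneous of degree $-1$, they tend to $\Delta_k$ as $\lambda\to0$. So all of them lie in the chart of Proposition \ref{glue}.

These solutions are smooth and nondegenerate. The equations are holomorphic in $(a,s_\epsilon)$, so each has local degree $\epsilon$. The group $\mf S_k$ permutes the branches simply transitively. The total weight on the quotient is therefore $\epsilon\,(k-1)!/k!=\epsilon/k$.

After doing this for all the sets $\Delta_k/\mf S_k$, no singular solution remains. Lemma \ref{count} gives
\begin{equation}\label{final}
\langle\mf c_d,[S]\rangle=\sum_{kd'=d}\frac{N_{d'}}k.
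\end{equation}

By induction on energy, \eqref{mcf} determines unique rational classes $\mf n_d$. Comparing with \eqref{final} gives $\langle\mf n_d,[S]\rangle=N_d\in\Z$. Closed oriented embedded surfaces generate $H_2(X;\Z)$. Hence $\mf n_d$ is integral.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is the exponential of \eqref{mcf}. For (b), note that
\[
\langle\theta,d\rangle\,\mf c_d=\sum_{kd'=d}\langle\theta,d'\rangle\,\mf n_{d'}.
\]
For (c), separate the terms of $\mf c_{pd}$ in which $p$ divides $k$. This shows that
\[
\mf c_{pd}-\frac1p\sum_{pd'=pd}\mf c_{d'}
\]
is $p$-integral. Only finitely many degrees with the same energy as $d$ occur. So for large $p$ the sum equals $\mf c_d$, and $\mf c_d/p$ is not $p$-integral.
\end{proof}

\appendix

\section{Analysis of Widely Separated Instantons}\label{app}

We prove Proposition \ref{glue}, keeping the notation of Subsection \ref{s41}. We write $\|\cdot\|_l$ for the norm of $W^{l,3/2}$ and $B_\rho(a)$ for the disk of radius $\rho$ about $a$. The number $k$ is fixed.

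\subsection{The equation near the vacuum}

Let $v_0\in{\rm Crit}\,W\cap\mu^{-1}(0)$ represent $\ev(x_0)$. Define $L:\mf k\to T_{v_0}V$ by $L\eta=\mc X_\eta(v_0)$. There is an orthogonal splitting
\[
T_{v_0}V=T\oplus N\oplus L\mf k\oplus JL\mf k,
\]
where $T$ is the tangent space of $X$ and $N$ is normal to ${\rm Crit}\,W$.

Choose a local slice $Y$ for the $K$-action, with coordinates $(t,n,h)\in T\oplus N\oplus\mf k$ whose differential at the origin is $t+n+JLh$. Put $m=(n,h)$. We arrange that $\{m=0\}$ is the intersection of $Y$ with ${\rm Crit}\,W\cap\mu^{-1}(0)$.

A gauged map with values near the orbit $Kv_0$ has a unique gauge in which $u$ lies in $Y$. In this {\bf slice gauge} we write
\[
A=(\phi,\psi),\qquad\xi=(t,m,A),\qquad\sD\xi=(\nabla t,m,\nabla m,A).
\]
The slice is transverse to the orbits and $W$ is Morse--Bott. So $|\sD\xi|^2$ is bounded by a multiple of the energy density. Since $\nabla W$ and $\mu$ vanish along $\{m=0\}$, equation \eqref{gw} takes the form
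\begin{equation}\label{ext}
D_0\xi+\Psi(\xi)\,\sD\xi=0.
\end{equation}
Here $\Psi$ is a smooth matrix-valued function with $\Psi(0)=0$, and
\[
D_0\xi=\big(2\bar\partial t,\ \ 2\bar\partial n+Hn,\ \ \phi-\partial_2h,\ \ \psi+\partial_1h,\ \ \partial_1\psi-\partial_2\phi+L^*Lh\big).
\]
The Hessian $H$ is antilinear, symmetric and invertible.

Let $\mc W_0$ be the space of $\xi$ with finite norm $\|\xi\|=\|t\|_{L^6}+\|\sD\xi\|_4$. Let $\mc E_0$ be the space of $(f_1,\dots,f_5)$ with $f_1,\dots,f_4\in W^{4,3/2}$ and $f_5\in W^{3,3/2}$.

\begin{lemma}
The operator $D_0:\mc W_0\to\mc E_0$ is invertible. The operator $\Pi=\sD D_0^{-1}$ is bounded on $L^2$ and on $W^{4,3/2}$.
\end{lemma}

\begin{proof}
For the first component, use the Calder\'on--Zygmund inequality and the Sobolev inequality $\|t\|_{L^6}\le C\|\nabla t\|_{L^{3/2}}$. For the second, the composition of $2\bar\partial+H$ with its adjoint, in either order, is $-\Delta+H^2$. The last three equations express $A$ in terms of $h$, and reduce to
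\[
(-\Delta+L^*L)h=f_5-\partial_1f_4+\partial_2f_3.
\]
Both $H^2$ and $L^*L$ are positive definite. Thus $D_0$ is invertible, and the entries of $\Pi$ are Fourier multipliers satisfying Mikhlin's condition.
\end{proof}

\begin{lemma}\label{decay}
There are $\varepsilon_1,C>0$ with the following property. Let $\rho\ge1$, and let $B_{3\rho}(a_i)$ be finitely many disjoint disks. Let $\xi$ be a finite energy solution of \eqref{ext} outside the disks $B_\rho(a_i)$, with $\|\xi\|_{C^4}<\varepsilon_1$. Let $\beta$ be a cutoff function which vanishes on the $B_{2\rho}(a_i)$ and equals one outside the $B_{3\rho}(a_i)$. Then
\[
\|\sD(\beta\xi)\|_4\le C\|\nabla\beta\otimes\xi\|_4.
\]
\end{lemma}

\begin{proof}
Cut off $\Psi(\xi)$ to a function $\Psi'$ on $\C$ which agrees with it on the support of $\beta$ and has $C^4$ norm $O(\varepsilon_1)$. Then
\[
D_0(\beta\xi)+\Psi'\,\sD(\beta\xi)=f,\qquad\|f\|_4\le C\|\nabla\beta\otimes\xi\|_4.
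\]
The function $z=\sD(\beta\xi)$ lies in $L^2$, because the energy is finite. It satisfies $z+\Pi\Psi'z=\Pi f$.

For small $\varepsilon_1$, the operator $\Pi\Psi'$ has norm at most $1/2$ both on $L^2$ and on its subspace $W^{4,3/2}$. So $z$ is given by the Neumann series, and this series converges in $W^{4,3/2}$.
\end{proof}

The $C^4$ bound holds whenever the solution is uniformly close to $Kv_0$ and has small energy on unit disks. This is local elliptic regularity in Coulomb gauge, since the transformation to the slice gauge is a smooth function of $u$.

In particular the lemma applies to $x_0$ near infinity. Its expression $\xi_0$ in the slice gauge therefore has finite norm there. Take $\beta$ to be the rescaling of a fixed function. H\"older's inequality
\begin{equation}\label{holder}
\|\nabla\beta\otimes t\|_{L^{3/2}}\le\|\nabla\beta\|_{L^2}\,\|t\|_{L^6({\rm supp}\,\nabla\beta)}
\end{equation}
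and its analogues for higher derivatives then show that
\begin{equation}\label{tail}
\|\nabla\beta\otimes\xi_0\|_4+\|\beta\xi_0\|\to0\qquad\text{as }\rho\to\infty.
\end{equation}

\subsection{One instanton}

Choose a large disk about the position of $x_0$, called the {\bf core}. It should contain the disks of all occurrences and the disk used to define $b$. On its complement and near its boundary, $x_0$ should be close to $Kv_0$.

We consider gauged maps with $(u,A)$ of class $W^{5,3/2}_{\rm loc}\times W^{4,3/2}_{\rm loc}$ which are in slice gauge outside the core. We describe those near $x_0$ by the exponential map of a domain-dependent metric, chosen so that outside the core it is addition in the coordinates $\xi$.

The remaining gauge transformations are supported in the core. Their infinitesimal action has a bounded left inverse which depends only on the restriction to the core. Indeed, near the boundary of the core a left inverse is given by the component of the variation of $u$ along the orbit. On the whole core one exists because the infinitesimal action is injective and is a compact perturbation of $\eta\mapsto d\eta$. Patch the two by a cutoff function. The kernel of this left inverse is a local slice for the gauge action.

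Let $\mc W_1$ be the space of variations in this slice which have finite $\mc W_0$-norm outside the core. Define $\mc E_1$ in the same way from $\mc E_0$. The value $s$ at infinity is treated as a parameter, by adding to $t$ a constant cut off near the core. Consider the map
\[
\Phi_1:\C\times\mc W_1\times E\to\mc E_1\times\C\times\R^{r-2}
\]
whose components are the thickened equation, the position and $b$. It is of class $C^2$ near $(0,0,e_0)$. This follows from \eqref{ext}, from the fact that $W^{4,3/2}$ is an algebra, and from the inclusion $W^{5,3/2}\subset C^3$, which controls the motion of the occurrences.

\begin{lemma}\label{one}
The derivative $D_1$ of $\Phi_1$ in the directions $\mc W_1\times E$ is invertible.
\end{lemma}

\begin{proof}
We compare with the weighted spaces $L^{p,\delta}$ of \cite[Appendix A]{TX}, where $p>2$ and $1-2/p<\delta<1$. These are contained in $L^2$. Their weights satisfy Muckenhoupt's condition $A_p$, so $\Pi$ is bounded on them as well. The proof of Lemma \ref{decay} then gives $\sD\xi_0\in L^{p,\delta}$ near infinity.

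Outside the core, the linearized operator is
\[
\zeta\mapsto D_0\zeta+\Psi(\xi_0)\,\sD\zeta+(d\Psi(\xi_0)\zeta)\,\sD\xi_0.
\]
Let $\zeta$ be a bounded solution near infinity with $\sD\zeta\in L^2$. Treat the last term as an inhomogeneous term. The same Neumann series shows that $\sD\zeta$ lies both in $W^{4,3/2}$ and in $L^{p,\delta}$ near infinity. Hence, modulo gauge, the linearized equation with compactly supported right side has the same solutions in the two settings.

Near infinity, the operator is close to $D_0$ in norm. So every element of $\mc E_1$ lies in its image up to a compactly supported error. By the definition of a chart, this error lies in the image modulo $E$. Thus the thickened linearization is onto, with the same kernel as in \cite{TX}. By the choice of $b$, the position and $b$ are linear coordinates on that kernel.
\end{proof}

\subsection{Several instantons}

\begin{proof}[Proof of Proposition \ref{glue}]
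Let $a=(a_1,\dots,a_k)\in\C^k$. Write $\min_{i\neq j}|a_i-a_j|=\rho^5$, and assume that $\rho$ is large.

\medskip
\noindent\underline{\it Step One.} Approximate solutions.

Let $x_a$ be the translate of $x_0$ on each disk $B_{2\rho^4}(a_i)$, and the constant $v_0$ outside the disks $B_{3\rho^4}(a_i)$. In between, cut off $\xi_0$ in the slice gauge. Using $k$ translated cores, define as before
\[
\Phi_a:\C\times\mc W_a\times E^k\to\mc E_a\times(\C\times\R^{r-2})^k,
\]
where the $i$-th position is measured from $a_i$.

The norms are translation invariant. So the first two derivatives of $\Phi_a$ are bounded on a fixed ball, independently of $a$. By \eqref{tail}, the value $\Phi_a(0,0,e_0,\dots,e_0)$ tends to zero as $\rho\to\infty$.

\medskip
\noindent\underline{\it Step Two.} A uniformly bounded inverse.

Let $D_a$ be the derivative of $\Phi_a$ at this point in the directions $\mc W_a\times E^k$. It coincides with $D_1$ on each $B_{\rho^4}(a_i)$. Outside the disks $B_\rho(a_i)$, it differs from $D_0$ by an operator whose norm tends to zero.

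Fix a smooth function $\gamma$ equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. For $j=1,2,3$ put
\[
\gamma_j(w)=\gamma\Big(\frac{\log|w|}{\log\rho}-j\Big).
\]
Every derivative of $\gamma_j$ of positive order tends to zero in $L^2$ and in $L^\infty$. By \eqref{holder}, multiplication by $\gamma_j$ is uniformly bounded on our spaces, and its commutators with our operators tend to zero in norm. Set
\[
\chi_i=\gamma_2(\cdot-a_i),\quad\beta_i=\gamma_3(\cdot-a_i),\quad\chi_0=1-\sum_{i=1}^k\chi_i,\quad\beta_0=1-\sum_{i=1}^k\gamma_1(\cdot-a_i).
\]
Then $\beta_i=1$ on the support of $\chi_i$ for $0\le i\le k$. All these functions are constant on the cores, so they preserve the gauge conditions. Define
\[
Q=\beta_0D_0^{-1}\chi_0+\sum_{i=1}^k\beta_iD_1^{-1}\chi_i,\qquad
Q'=\chi_0D_0^{-1}\beta_0+\sum_{i=1}^k\chi_iD_1^{-1}\beta_i.
\]
In the $i$-th terms, $D_1$ is translated to $a_i$ and carries the $i$-th finite-dimensional variables. The preceding estimates show that $D_aQ$ and $Q'D_a$ tend to the identity in norm. Hence $D_a$ has a uniformly bounded inverse.

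The implicit function theorem now gives a radius $\varepsilon_2$ independent of $a$, with the following property. For large $\rho$ and small $(s,b_1,\dots,b_k)$, there is exactly one thickened solution with coordinates $(a,s,b_1,\dots,b_k)$ within distance $\varepsilon_2$ of $(x_a,e_0,\dots,e_0)$. Its distance from this point tends to zero as $\rho\to\infty$ and $(s,b_i)\to0$.

Our norm controls the uniform distance and the energy. By elliptic regularity it also controls all derivatives on compact sets, modulo gauge. So these solutions tend to $\Delta_k$ in the Gromov topology.

\medskip
\noindent\underline{\it Step Three.} Every nearby solution is obtained.

Let $y_n$ be smooth points of $U^{(k)}$ tending to $\Delta_k$, with positions $a^n$. Fix a large $R$. For large $n$, the solution $y_n$ is close to $Kv_0$ and has small energy outside the disks $B_{R/2}(a^n_i)$. So Lemma \ref{decay}, with radius $R$, applies to its expression $\xi_n$ in the slice gauge.

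On each $B_{4R}(a_i^n)$ the sequence converges smoothly to $x_0$, after translations and gauge transformations. Hence it can be put in the local slice on every core. Furthermore
\[
\limsup_{n\to\infty}\|\sD(\beta\xi_n)\|_4\le Ck\,\|\nabla\beta\otimes\xi_0\|_4.
\]
By the Sobolev inequality, a similar bound holds for $\|\beta t_n-t_n(\infty)\|_{L^6}$. By \eqref{tail}, the right side and the norm of $x_{a^n}$ outside the disks are both arbitrarily small for large $R$. Therefore the distance from $y_n$ to $(x_{a^n},e_0,\dots,e_0)$ tends to zero. So $y_n$ is eventually the solution found in Step Two.

A singular point of $U^{(k)}$ near $\Delta_k$ consists of a tree of ghosts and smooth pieces. Each piece is near some $\Delta_j$ with $j<k$, and all pieces have the same $s$. Apply Steps Two and Three to every piece. It follows that the coordinate map is injective near $\Delta_k$, and that the image of every neighborhood of $\Delta_k$ contains a neighborhood of $\Delta_k\times\{0\}$.

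The coordinate map is continuous and equivariant by its definition. Since $\Delta_k$ has a compact neighborhood, the map is a homeomorphism near $\Delta_k$.

\medskip
\noindent\underline{\it Step Four.} Orientations.

Hold $s$ fixed and do not divide by translations. The differentials of the positions and of the $b_i$ identify the kernel at a glued solution with $k$ copies of the kernel at $y_0$. We must show that this linear gluing map preserves the orientations relative to $E^k$.

We use the standard deformation argument (cf.\ \cite{FH}). Join the augmented linearization at $x_0$ to a split operator by a path with fixed limit at infinity. Enlarge the obstruction space so that it gives surjectivity along the whole path and is complex at the end. The construction of Step Two applies uniformly along this compact path. So the sign of the linear gluing map is constant along it.

At the end of the path, the glued operator is again split. Its invertible summand is the constant operator. On the other summand the linear gluing map may be taken complex linear. Hence the sign is positive.

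Finally, restore the oriented parameter $s$ and divide by the complex line of translations. This gives the stated orientation.
\end{proof}

\begin{thebibliography}{GHHPS}

\bibitem[BS]{BS} S. Bleau and N. Sheridan, \emph{On the positivity and integrality of coefficients of mirror maps}, arXiv:2409.07601.

\bibitem[Del]{Del} E. Delaygue, \emph{Criterion for the integrality of the Taylor coefficients of mirror maps in several variables}, arXiv:1108.4352.

\bibitem[FH]{FH} A. Floer and H. Hofer, \emph{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. 212 (1993).

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Kuranishi structures and virtual fundamental chains}, Springer, 2020.

\bibitem[GHHPS]{GHHPS} S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano and N. Sheridan, \emph{Integrality of mirror maps and arithmetic homological mirror symmetry for Greene--Plesser mirrors}, arXiv:2312.01949.

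\bibitem[Gon]{Gon} E. Gonz\'alez, \emph{Quantum Kirwan and shift operators}, arXiv:2612.20245.

\bibitem[GW]{GW} E. Gonz\'alez and C. Woodward, \emph{Quantum Kirwan for quantum K-theory}, arXiv:1911.03520.

\bibitem[IP]{IP} E.-N. Ionel and T. Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018).

\bibitem[JT]{JT} A. Jaffe and C. Taubes, \emph{Vortices and monopoles}, Birkh\"auser, 1980.

\bibitem[JM]{JM} H. Jockers and P. Mayr, \emph{A 3d gauge theory/quantum K-theory correspondence}, Adv. Theor. Math. Phys. 24 (2020).

\bibitem[KR]{KR} C. Krattenthaler and T. Rivoal, \emph{On the integrality of the Taylor coefficients of mirror maps}, arXiv:0907.2577.

\bibitem[LY]{LY} B. Lian and S.-T. Yau, \emph{Mirror maps, modular relations and hypergeometric series I}, arXiv:hep-th/9507151.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.

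\bibitem[Spi]{Spi} F. Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. 82 (1956).

\bibitem[TX]{TX} G. Tian and G. Xu, \emph{Counting pointlike instantons virtually without gluing}, arXiv:2110.15379.

\bibitem[Var]{Var} A. Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. 97 (1995).

\bibitem[Woo]{Woo} C. Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients I--III}, Transform. Groups 20 (2015).

\bibitem[Xu1]{Xuglue} G. Xu, \emph{Gluing affine vortices}, Acta Math. Sin. (Engl. Ser.) 40 (2024).

\bibitem[Xu2]{Xu24} G. Xu, \emph{Quantum Kirwan map and quantum Steenrod operation}, arXiv:2405.12902.

\bibitem[Zil]{Zil} F. Ziltener, \emph{A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane}, Mem. Amer. Math. Soc. 230 (2014).

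\end{thebibliography}

\end{document}
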